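\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{defn}[equation]{Definition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newenvironment{definition}{\begin{defn}\em}{\end{defn}}
\newenvironment{proof}{\par\noindent{\it Proof. }}{\par\medskip}

\def\qed{\hspace{0.3cm}{\rule{1ex}{2ex}}}
\newcommand\V{\bigvee}
\newcommand\opens{\operatorname{\mathcal O}}
\newcommand\dist{\operatorname{dist}}
\newcommand\NN{\mathbb N}
\newcommand\UU{\mathbb U}
\newcommand\Met{\mathcal M}
\newcommand\Metu{\mathcal M^{\mathrm{up}}}

\begin{document}

\title{Open groupoids as quotients of group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two theorems of McAlister reduce inverse semigroups to group actions: every inverse semigroup is covered by one that is built from a group acting on a poset, and those that are so built have an intrinsic description. We prove the corresponding theorems for open groupoids, whose algebraic counterparts are the quantales of Protin and Resende. A single group suffices, namely the isometry group $H$ of the Urysohn sphere. Up to Morita equivalence, every open localic groupoid is an open quotient of an action of $H$ on a locale $X$, and so its quantale is a subquantale of the crossed product $\opens(X)\otimes\opens(H)$. An open groupoid is Morita equivalent to a group action itself if and only if it is Morita equivalent to a groupoid whose quantale has a continuous norm. For countably presented groupoids $X$ can be taken to be a Polish space. All the Hausdorff locally compact open groupoids satisfy the criterion, but there is an open bundle of Polish groups over a convergent sequence that does not.
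\end{abstract}

\tableofcontents

\section{Introduction}

Group actions are the most familiar source of groupoids, and a basic question about any class of groupoids is how far it goes beyond them. For \'etale groupoids the question can be studied algebraically, since these correspond to complete and infinitely distributive inverse semigroups \cite{aim}, and the structure of inverse semigroups is governed by two theorems of McAlister \cite{McA}. His covering theorem states that each inverse semigroup is the image of an $E$-unitary one under a homomorphism that is bijective on idempotents. His $P$-theorem states that the $E$-unitary inverse semigroups are exactly those that can be assembled from a group acting on a poset. A version of the latter for groupoids, in terms of Morita equivalence, is due to Khoshkam and Skandalis \cite{KS}.

Many of the groupoids of geometry, analysis and topos theory are only open. Protin and Resende \cite{PR} looked for objects that could take over the role of inverse semigroups in this setting, and found them in the quantales $\opens(G)$. They also compared an open groupoid with an \'etale one by passing to germs of local bisections, an approach continued in \cite{QR}. That comparison needs enough bisections. In general it is not an open map, and it does not induce a homomorphism of quantales. The purpose of this paper is to obtain the analogues of McAlister's theorems for all open groupoids, by comparing them with actions of continuous groups instead.

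Let $H$ be the Polish group of isometries of the Urysohn sphere. Our covering theorem, \ref{main}, associates to each open localic groupoid $G$ an $H$-locale $X$ and a functor
\[X\rtimes H\longrightarrow G'\;,\]
where $G'$ is Morita equivalent to $G$. The functor is the identity on objects and an open surjection on arrows. Dually, $\opens(G')$ is a subframe and an involutive subquantale of $\opens(X\rtimes H)$. If $G$ is countably presented, which includes the second countable locally compact groupoids, Hausdorff or not, the description is entirely classical: $X$ is a Polish space, and $G'$ is obtained by dividing each stabilizer by a closed normal subgroup that varies lower semicontinuously (\ref{polishcover}).

Our $P$-theorem, \ref{criterion}, says when nothing needs to be divided out. By a norm on $G$ we shall mean a scale of neighbourhoods of the units that is subadditive for the multiplication of $\opens(G)$. Up to Morita equivalence, every open groupoid has an upper semicontinuous norm, and the group actions are exactly the groupoids that have a continuous one. For a countably presented groupoid with Polish unit space the condition can be tested on $\opens(G)$ itself (\ref{polishcriterion}). The Birkhoff--Kakutani theorem might suggest that it always holds when the arrows form a Polish space. This is false, even for bundles of groups (\ref{counter}).

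The closest earlier result is Chen's theorem \cite{Chen,Chen2}, answering a question of Lupini \cite{Lupini}, that open Polish and quasi-Polish groupoids are \emph{Borel} equivalent to actions of Polish groups. A Borel equivalence forgets the topology, and hence the quantale, and \ref{counter} shows that it cannot in general be made topological. Freyd's theorem \cite{Freyd} on permutation models may be read as a covering theorem for those groupoids that are determined by their sheaves. Lie groupoids with enough global bisections are quotients of the actions of their bisection groups \cite{SW}. For a second countable Hausdorff groupoid with a Haar system, a functor into the unitary group can be extracted from the regular representation by Kasparov's stabilization theorem, so that this special case of \ref{lc} is close to folklore. In algebraic geometry the analogue of our criterion is Totaro's description of quotient stacks by the resolution property \cite{Totaro}.

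Several of our tools are borrowed. For a Polish group, \ref{functor} reduces to Uspenskij's embedding theorem \cite{Usp}, and we use Kat\v{e}tov's construction \cite{Kat} as he does, but in families, an idea that also appears in \cite{Chen}. The use of neighbourhoods of the units and of norms on open groupoids follows \cite{Ramsay,Chen,BY}. The back and forth argument of section \ref{sec:covers} is modelled on the theory of metric Fra\"{\i}ss\'e limits \cite{BY2,Doucha}. The proof of \ref{quotient} is that of the closed subgroup theorem for locales, in the spirit of \cite{Johnstone,Kock}.

We shall begin, in section \ref{sec:norms}, with norms on localic groupoids and with a way of turning a functor into a group into an action. Sections \ref{sec:continuous} and \ref{sec:covers} contain the two main constructions, for countably presented groupoids. In section \ref{sec:main} we draw the consequences, and reduce the general case to these constructions by means of two universal groupoids of metric spaces. Section \ref{sec:examples} treats locally compact groupoids and the counterexample.

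We work in classical set theory with choice, and keep to the notation of \cite{PR}. In particular a product of arrows $gh$ is defined when $r(g)=d(h)$. Maps and sublocales will often be described in terms of generalized points. We use freely that open surjections of locales are stable under pullback, satisfy the Beck--Chevalley condition and are of effective descent \cite{JT}. We also use that a map is an open surjection if its pullback along an open surjection is, and that the limit of a sequence of open surjections has open surjective projections \cite{Moerdijk}.

\section{Norms}\label{sec:norms}

In this section $G$ is an open localic groupoid. Its quantale $\opens(G)$ is the frame of opens of $G_1$, with product $ab=m_!(a\otimes b)$ and involution $a^*=i_!(a)$. The unit at $x$ is written $1_x$, and $u:G_0\to G_1$ is the inclusion of units.

\paragraph{Morita equivalence and covers.}

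For an open surjection $p:Y\to G_0$, the \emph{pullback} $G[Y]$ is the open groupoid whose objects form $Y$ and whose arrows are the triples $(y,g,y')$ with $p(y)=d(g)$ and $p(y')=r(g)$. Two open groupoids $G$ and $G'$ are \emph{Morita equivalent} if there are open surjections $G_0\leftarrow Z\to G'_0$ and an isomorphism $G[Z]\cong G'[Z]$ that is the identity on $Z$. If a localic group $K$ acts on the right on a locale $X$, the \emph{action groupoid} $X\rtimes K$ has arrows $X\times K$, with $d(x,k)=x$ and $r(x,k)=xk$. Its quantale is $\opens(X)\otimes\opens(K)$, with the crossed product multiplication.

\begin{definition}
A functor $q:A\to G$ is a \emph{cover} if it is the identity on objects and an open surjection on arrows. A functor $\varphi:G\to G'$ is \emph{strictly faithful} if $\langle d,r,\varphi\rangle:G_1\to G_0\times G_0\times G'_1$ is an embedding.
\end{definition}

Strictly faithful functors are closed under composition.

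\begin{lemma}\label{subquantale}
If $q:A\to G$ is a cover then $A$ is open, and $q^*:\opens(G)\to\opens(A)$ is an injective homomorphism of frames and of involutive quantales.
\end{lemma}

\begin{proof}
Only the preservation of products needs an argument. A composable pair $(\alpha,\beta)$ is determined by $\alpha\beta$ and $\alpha$. Hence the map $A_2\to A_1\times_{G_1}G_2$ given by $(\alpha,\beta)\mapsto(\alpha\beta,q\alpha,q\beta)$ is a pullback of $q$, and so it is an open surjection. The Beck--Chevalley condition now gives $q^*m_!=m_!(q\times q)^*$. \qed
\end{proof}

\paragraph{Norms on groupoid quantales.}

\begin{definition}
A \emph{pseudonorm} $\rho$ on $G$ is a family of elements $a_t\in\opens(G)$, indexed by the positive rationals, such that $a_t=1$ for $t>1$ and
\[u^*(a_t)=1\;,\qquad a_t^*=a_t\;,\qquad a_sa_t\le a_{s+t}\;,\qquad a_t=\V_{s<t}a_s\;.\]
We write $\rho(g)<t$ for $g\in a_t$. The pseudonorm is \emph{continuous} if $\neg a_s\vee a_t=1$ whenever $s<t$, so that $\rho$ is a map $G_1\to[0,1]$.

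A set of pseudonorms is \emph{sufficient} if, for each $a\in\opens(G)$, the open $u^*(a)$ is covered by opens $U$ such that
\[d^*(U)\wedge r^*(U)\wedge a_t\le a\]
for some member of the set and some $t$. A \emph{norm} is a pseudonorm that is sufficient by itself.
\end{definition}

On a topological groupoid, a pseudonorm is an upper semicontinuous function into $[0,1]$ that is symmetric, subadditive, and zero on units. If $G_1$ is first countable, it is a norm if and only if
\begin{equation}\label{seq}
d(g_n)\to x\;,\quad r(g_n)\to x\;,\quad\rho(g_n)\to0\qquad\text{imply}\qquad g_n\to 1_x\;.
\end{equation}
Norms and continuous norms are inherited by pullbacks.

\begin{lemma}\label{chain}
Let $W_0=1,W_1,W_2,\ldots$ be self-adjoint elements of $\opens(G)$ with $u^*(W_n)=1$ and $W_{n+1}^3\le W_n$. There is a pseudonorm such that $W_{n+1}\le a_{2^{-n}}\le W_n$ for all $n$.
\end{lemma}

\begin{proof}
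Let $a_t$ be the join of the products $W_{n_1}\cdots W_{n_k}$ with $\sum 2^{-n_i}<t$. We must see that such a product is below $W_n$ if $t=2^{-n}$. Split it into one middle factor and two parts, possibly empty, each carrying at most half of the sum. By induction on $k$, all three are below $W_{n+1}$. \qed
\end{proof}

\paragraph{Generic parts.}

Let $p:P\to B$ be an open surjection. Write $a\approx a'$ for opens of $P$ if $p_!(c\wedge a)=p_!(c\wedge a')$ for all $c$. This is a frame congruence, and we call the corresponding sublocale $P_*$ the \emph{generic part} of $P$. The map $p_!$ factors through the quotient frame, where it is still left adjoint to $p^*$ and satisfies Frobenius reciprocity. Hence \emph{$P_*\to B$ is an open surjection}. An inequality $a\le a'$ holds on $P_*$ as soon as $p_!(c\wedge a)\le p_!(c\wedge a')$ for all $c$ in a basis.

\begin{theorem}\label{normexists}
Every open groupoid has a pullback with a norm.
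\end{theorem}

\begin{proof}
Call a sequence $(b_1,\ldots,b_n)$ of self-adjoint elements of $\opens(G)$ a \emph{chain} if $b_{i+1}^3\le b_i$ for all $i<n$. Let $P_0=G_0$, and let $P_n$ be the disjoint sum of the opens $u^*(b_n)$ over all chains of length $n$. By continuity of the multiplication, each $u^*(b)$ is covered by the opens $u^*(b')$ with $b'$ self-adjoint, $b'\le b$ and $b'^3\le b$. So the maps $P_{n+1}\to P_n$ are open surjections. Let $P$ be their limit, and let $Y$ be the generic part of $P\to G_0$.

Over $u^*(a)$, any chain can be continued locally by an element below $a$. Thus on $Y$ we have
\begin{equation}\label{genericchain}
u^*(a)\le\V_n\,[\,b_n\le a\,]\qquad\text{for all }a\in\opens(G)\;.
\end{equation}
Let $W_n$ consist of the arrows $(y,g,y')$ such that $y$ and $y'$ begin with the same chain $(b_1,\ldots,b_n)$ and $g\in b_n$. Then \ref{chain} gives a pseudonorm on $G[Y]$. The opens of $G[Y]_1$ are generated by those of $Y\times Y$ and of $G_1$, and so it is a norm by (\ref{genericchain}). \qed
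\end{proof}

\begin{lemma}\label{merge}
If $G$ has a sufficient set of continuous pseudonorms, some pullback of $G$ has a continuous norm. This applies to every action groupoid of a localic group.
\end{lemma}

\begin{proof}
Let $\Sigma$ be such a set, which we may take to be nonempty, and let $C$ be the generic part of $\Sigma^\NN\to1$. On $C$ every member of $\Sigma$ occurs in the sequence. For an arrow of $G[G_0\times C]$ with components $(c,g,c')$, let $\rho_n$ be $c_n(g)$ if $c_n=c'_n$, and $1$ otherwise. Each $\rho_n$ is a continuous pseudonorm, and $\sup_n2^{-n}\rho_n$ is a continuous norm.

On a localic group $K$ the pseudonorms form a sufficient set, by \ref{chain}, and so do their pullbacks to any $X\rtimes K$. They are continuous. Indeed, $K$ is covered by opens $b$ with $b^*b\le a_t$, and if $b'=b\wedge a_s$ is nonzero then $b\le b'b'^*b\le a_{s+t}$. \qed
\end{proof}

\paragraph{From functors to actions.}

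Let $\varphi:G\to K$ be a functor into a localic group, and put $Z=G_0\times K$. Let $\pi:Z\to X$ be the quotient by the relation
\begin{equation}\label{relation}
(d(g),\varphi(g)k)\sim(r(g),k)\;.
\end{equation}
Both projections $G_1\times K\to Z$ are open. So $\pi$ is an open surjection, and $\pi^*\pi_!$ sends an open of $Z$ to its saturation. Multiplication on the right induces an action of $K$ on $X$. Writing $z=(x,k)$ and $z'=(x',k')$, we obtain a functor
\begin{equation}\label{comparison}
G[Z]\to(X\rtimes K)[Z]\;,\qquad (z,g,z')\mapsto(z,k^{-1}\varphi(g)k',z')\;.
\end{equation}

\begin{theorem}\label{quotient}
If $\varphi$ is strictly faithful then (\ref{comparison}) is an isomorphism. Hence $G$ is Morita equivalent to $X\rtimes K$.
\end{theorem}

\begin{proof}
By hypothesis (\ref{relation}) embeds $R=G_1\times K$ into $Z\times Z$, as an equivalence relation. It suffices to show that $R$ is all of $T=Z\times_XZ$.

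Let $P=T\times_XZ$, with points $(z,z',w)$, and let $p:P\to T$ be the projection. Let $S$ be the sublocale of $P$ where $(z,w)\in R$. Both $P$ and $S$ are open over $T$. For opens $t$ of $T$ and $O$ of $Z$, the Beck--Chevalley condition shows that $t\times O$ and its restriction to $S$ have the same direct image, namely the part of $t$ where $z$ lies in the saturation of $O$. These opens form a basis, so the same is true for all the opens of $P$. Thus two opens that agree on $S$ are congruent under $\approx$, and $P_*\subset S$.

In the same way $(z',w)\in R$ on $P_*$. By transitivity, the surjection $P_*\to T$ factors through the sublocale $R$, whence $R=T$. \qed
\end{proof}

\section{Continuous norms}\label{sec:continuous}

We now construct strictly faithful functors into $H$. This section and the next one use only point-set topology.

\paragraph{Quasi-Polish groupoids.}

A subset of a space is $\mathbf\Pi^0_2$ if it is defined by countably many conditions of the form ``$x\in U$ implies $x\in V$'', with $U$ and $V$ open. A space is \emph{quasi-Polish} if it is a $\mathbf\Pi^0_2$ subspace of a countable power of the Sierpi\'nski space. We need the following facts \cite{dB}.
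\begin{itemize}
\item The class is closed under countable sums and limits, and a subspace of a quasi-Polish space is quasi-Polish if and only if it is $\mathbf\Pi^0_2$.
\item The metrizable quasi-Polish spaces are the Polish spaces.
\item The quasi-Polish spaces are exactly the $T_0$ images of zero-dimensional Polish spaces under continuous open maps.
\end{itemize}
These spaces are the countably presented locales \cite{Heckmann}, so their countable limits and $\mathbf\Pi^0_2$ subspaces are also those formed in locales.

A groupoid is \emph{quasi-Polish} if $G_1$ and $G_0$ are. In statements about such groupoids, open surjections are continuous open surjections of quasi-Polish spaces, including those that occur in Morita equivalences. After a pullback we may always assume that $G_0$ is zero-dimensional and Polish. We shall often use that convergent sequences can be lifted along open surjections, with a prescribed limit.

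\begin{lemma}\label{sections}
An open surjection $p:E\to B$ onto a zero-dimensional Polish space has a sequence of continuous sections whose values are dense in each fibre.
\end{lemma}

\begin{proof}
Precompose $p$ with an open surjection from a Polish space. Michael's zero-dimensional selection theorem \cite{Michael} then gives one section. For each $O$ in a countable basis of $E$, write $p(O)$ as a countable union of clopen sets. Over each of these choose a section with values in $O$, and extend it by the first section. \qed
\end{proof}

\paragraph{Metric spaces.}

All pseudometrics will be bounded by $1$. A \emph{Kat\v{e}tov function} on a pseudometric space is a function $f$ into $[0,1]$ with
\[|f(a)-f(b)|\le\dist(a,b)\le f(a)+f(b)\;.\]
It describes the distances to one additional point. Given points $a_1,\ldots,a_n$ and positive numbers $t_i$ with $t_i+t_j>\dist(a_i,a_j)$, the formula
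\begin{equation}\label{katetov}
f(b)=\min\bigl(1,\ \min_i\,(t_i+\dist(a_i,b))\bigr)
\end{equation}
defines such a function. If $f_0$ is a Kat\v{e}tov function on $\{a_1,\ldots,a_n\}$ and we choose rationals $t_i$ with $f_0(a_i)<t_i<f_0(a_i)+\varepsilon$, then $f$ is within $\varepsilon$ of $f_0$ on that set.

The \emph{Urysohn sphere} $\UU$ is the unique complete separable metric space of diameter $1$ in which every Kat\v{e}tov function on a finite set is realized by a point. Isometries between its finite subsets extend to $\UU$. A nonempty separable pseudometric space in which such functions are realized up to any $\varepsilon>0$ has completion $\UU$ (see \cite{Melleray}). We write $H$ for the Polish group of isometries of $\UU$, with the topology of pointwise convergence.

A \emph{labelled space} over a pseudometric space $L$ is a pseudometric space with a $1$-Lipschitz map $\ell$ into $L$. An \emph{amalgam} of labelled spaces $A$ and $B$ is a function $\theta:A\times B\to[0,1]$ of cross distances that makes $A\sqcup B$ a labelled space.

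\begin{lemma}\label{perturb}
Let $(a_s)$ and $(b_t)$ be nonempty finite families in labelled spaces $A$ and $B$, and let $(a'_s)$ and $(b'_t)$ be families in a single pseudometric space. Suppose that corresponding distances within $(a_s)$ and $(a'_s)$ differ by at most $\varepsilon$, that the same holds for $(b_t)$ and $(b'_t)$, and that
\[\dist(\ell a_s,\ell b_t)\le\dist(a'_s,b'_t)+\varepsilon\;.\]
Then there is an amalgam with $|\theta(a_s,b_t)-\dist(a'_s,b'_t)|\le\varepsilon$ for all $s,t$.
\end{lemma}

\begin{proof}
Put
\[\theta(a,b)=\min\Bigl(1,\ \min_{s,t}\bigl(\dist(a,a_s)+\dist(a'_s,b'_t)+\varepsilon+\dist(b_t,b)\bigr)\Bigr)\;.\]
This is $1$-Lipschitz in each variable and at least $\dist(\ell a,\ell b)$. If $\theta(a,b)$ and $\theta(c,b)$ are both less than $1$, attained at $(s,t)$ and $(\bar s,\bar t)$, their sum is at least
\[\dist(a,a_s)+\dist(a'_s,a'_{\bar s})+\varepsilon+\dist(a_{\bar s},c)\ge\dist(a,c)\;.\]
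The remaining triangle inequality is symmetric. The upper estimate for $\theta(a_s,b_t)$ is immediate, and the lower one follows from the triangle inequality among the primed points. \qed
\end{proof}

Take $L$ to be a point and the two primed families to be equal. It follows that two finite families in $\UU$ whose distances differ by at most $\varepsilon$ can be brought within $\varepsilon$ of each other by an element of $H$.

\paragraph{Functors into the isometry group.}

For the rest of this section $G$ is an open quasi-Polish groupoid, $G_0$ is zero-dimensional and Polish, and $\rho$ is a continuous norm. Taking a maximum, we may assume that $\rho(g)\ge\dist(d(g),r(g))$ for a metric on $G_0$.

\begin{lemma}\label{bundle}
There is a quasi-Polish space $E\supset G_1$, with an open surjection $p:E\to G_0$ extending $d$, a continuous left $G$-action extending the multiplication, and a continuous invariant pseudometric $\delta$ on $E\times_{G_0}E$ extending $\delta(g,h)=\rho(g^{-1}h)$, such that:
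\begin{enumerate}
\item the completion of each fibre $E_x$ is isometric to $\UU$;
\item near each point of $E$ there are continuous maps $y_1,\ldots,y_m$ into $G_1$, over $G_0$, with $\delta(e,g)\ge\min_i\delta(y_i(e),g)$ for all $g\in d^{-1}(p(e))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $E^0=G_1$. To obtain $E^{n+1}$, add to $E^n$ one summand for each nonempty finite tuple $(t_i)$ of positive rationals. It consists of the tuples $(e_i)$ in a common fibre of $E^n$ that satisfy $\delta(e_i,e_j)<t_i+t_j$. This is an open subset of a fibre power, so it is open over $G_0$, and $G$ acts on it diagonally.

A new point $e$ determines a function $f_e$ on its fibre of $E^n$, by (\ref{katetov}), and we call the $e_i$ its support. An old point $e$ determines $f_e=\delta(e,-)$, with support $\{e\}$. Put $\delta(e,e')=\sup|f_e-f_{e'}|$. This extends $\delta$, and $\delta(e,b)=f_e(b)$ for old points $b$. Since $f_e$ is $1$-Lipschitz and $f_{e'}$ has the form (\ref{katetov}), a positive value of $f_e-f_{e'}$ is at most the maximum of this difference on the support of $e'$. So the supremum is attained on the two supports, and $\delta$ is continuous.

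Let $E$ be the sum of all the summands. Its fibres are separable and realize Kat\v{e}tov functions on finite sets approximately, which gives 1. Property 2 follows by induction from $f_e(b)\ge\min_i\delta(e_i,b)$. \qed
\end{proof}

\begin{lemma}\label{trivial}
There is a continuous map $\tau:E\to\UU$ whose restriction to each fibre preserves distances and has dense image.
\end{lemma}

\begin{proof}
Take sections $s_i$ as in \ref{sections}. Let $F\subset G_0\times\UU^\NN$ consist of the pairs $(x,v)$ such that $v$ is a dense sequence and $\dist(v_i,v_j)=\delta(s_i(x),s_j(x))$. This is a Polish space, and it maps onto $G_0$.

The projection is open. To see this, fix $(x,v)\in F$, $n$ and $\varepsilon$. If $(x',v')\in F$ and $x'$ is close to $x$, the distances among the first $n$ terms of $v$ and of $v'$ differ by at most $\varepsilon$. So for some $h\in H$ the point $(x',hv')\in F$ has its first $n$ terms within $\varepsilon$ of those of $v$.

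Hence there is a continuous section $x\mapsto(x,v(x))$. Define $\tau$ on $E_x$ to be the distance preserving map with $\tau(s_i(x))=v_i(x)$. It is continuous on $E$ because $\dist(\tau(e),v_i(pe))=\delta(e,s_i(pe))$, and the right-hand side is continuous and can be made small at any given $e$ by the choice of $i$. \qed
\end{proof}

\begin{theorem}\label{functor}
There is a strictly faithful functor $\varphi:G\to H$ for which the quotient space $X$ of $Z=G_0\times H$ by (\ref{relation}) is Polish, and (\ref{comparison}) is an isomorphism of topological groupoids.
\end{theorem}

\begin{proof}
Let $\varphi(g)$ be the isometry determined by $\varphi(g)\tau(e)=\tau(ge)$ for $e\in E_{r(g)}$. This is a functor. If $g_n\to g$, lift $r(g_n)$ to a sequence $e_n\to e$. Then $\tau(e_n)\to\tau(e)$ and $\varphi(g_n)\tau(e_n)\to\varphi(g)\tau(e)$, so $\varphi$ is continuous. Moreover,
\begin{equation}\label{normformula}
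\rho(g)=\dist\bigl(\tau(1_{d(g)}),\ \varphi(g)\tau(1_{r(g)})\bigr)\;.
\end{equation}

Suppose that $\langle d,r,\varphi\rangle(g_n)\to\langle d,r,\varphi\rangle(g)$. Choose $g'_n\to g$ with $d(g'_n)=d(g_n)$, and put $k_n=g_n'^{-1}g_n$. Both ends of $k_n$ tend to $r(g)$, and $\varphi(k_n)\to1$. By (\ref{normformula}) and (\ref{seq}) we have $k_n\to1_{r(g)}$, and thus $g_n\to g$. As $G_1$ is first countable and $T_0$, it follows that $\varphi$ is strictly faithful.

The quotient map $Z\to X$ is open, so $H$ acts continuously on $X$. The functor (\ref{comparison}) is onto by the definition of $X$, and it is an embedding by strict faithfulness. Each equivalence class in $Z$ is homeomorphic to a fibre of $r$, and hence it is a $G_\delta$ set. By the Baire category theorem, two classes with the same closure coincide. So $X$ is $T_0$, and therefore quasi-Polish. It remains to show that $X$ is regular.

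Let $A$ be an open neighbourhood of $z_0=(x_0,h_0)$, and let $A'$ be a neighbourhood of $z_0$ whose closure lies in $A$. By (\ref{seq}) and the assumption on $\rho$, there are $\eta>0$ and an open $B\ni z_0$ such that
\begin{equation}\label{small}
(r(k),h')\in B\ \text{ and }\ \rho(k)<2\eta\qquad\text{imply}\qquad(d(k),\varphi(k)h')\in A'\;.
\end{equation}
Shrink $B$ so that $h'^{-1}\tau(1_{x'})$ is within $\eta$ of $v=h_0^{-1}\tau(1_{x_0})$ for all $(x',h')\in B$. We claim that the closure of the saturation of $B$ lies in the saturation of $A$.

Let $(x_n,h_n)\to(x,h)$, where $d(g_n)=x_n$, $h_n=\varphi(g_n)h'_n$ and $(r(g_n),h'_n)\in B$. Then $\tau(g_n)=h_nh_n'^{-1}\tau(1_{r(g_n)})$ is within $\eta$ of $h_nv$. Choose $e\in E_x$ with $\dist(\tau(e),hv)<\eta$, and lift $x_n$ to a sequence $e_n\to e$. For large $n$ we have $\delta(e_n,g_n)<2\eta$. By \ref{bundle}-2, after passing to a subsequence there are arrows $y_n\to y$ with $d(y_n)=x_n$, $d(y)=x$ and $\rho(y_n^{-1}g_n)<2\eta$. Applying (\ref{small}) to $k=y_n^{-1}g_n$ gives
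\[(r(y_n),\varphi(y_n)^{-1}h_n)\in A'\;.\]
The limit of these points lies in $A$ and is equivalent to $(x,h)$. This proves the claim. So $X$ is metrizable, and hence Polish. \qed
\end{proof}

\paragraph{Descent of continuous norms.}

The existence of a continuous norm does not depend on the choice of a Polish unit space:

\begin{lemma}\label{descend}
Let $A$ be an open quasi-Polish groupoid with $A_0$ Polish, and let $p:Y\to A_0$ be an open surjection. If $A[Y]$ has a continuous norm $\rho$, so does $A$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is Polish and $\rho(y,g,y')\ge\dist(y,y')$. We first find a weakly continuous family of probability measures $\mu_x$ on the fibres of $p$, by Milyutin's method. For each $n$ take a countable locally finite partition of unity $(\lambda_{n,i})_i$ on $A_0$ whose supports have diameter at most $2^{-n}$ in a complete metric. The sequences $(i_n)$ for which the supports of the $\lambda_{n,i_n}$ have a common point form a closed set $T\subset\NN^\NN$, and that point defines a continuous map $T\to A_0$. The product of the distributions $(\lambda_{n,i}(x))_i$ is continuous in $x$ and is concentrated on the fibre over $x$. By \ref{sections} the map $T\to A_0$ lifts to $Y$, and we push these measures forward.

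Let $\sigma(g)$ be the infimum of the expectation of $\rho(y,g,y')$ over all couplings of $\mu_{d(g)}$ and $\mu_{r(g)}$. It is symmetric and zero on units, and it is subadditive because couplings can be glued.

Let $g_n\to g$. If couplings for the $g_n$ converge weakly, Skorokhod's theorem realizes them as almost surely convergent pairs $(y_n,y'_n)$, and so the expectations converge. Every sequence of couplings for the $g_n$ is tight. Every coupling for $g$ is a limit of such a sequence, by Skorokhod's theorem for the two marginals and gluing. These two facts give lower and upper semicontinuity of $\sigma$.

Finally, suppose that $d(g_n),r(g_n)\to x$ and $\sigma(g_n)\to0$. Every subsequence has a further one along which, almost surely, $(y_n,y'_n)$ converges and $\rho(y_n,g_n,y'_n)\to0$. The two limits are then equal, and (\ref{seq}) for $\rho$ gives $g_n\to1_x$. So $\sigma$ is a norm. \qed
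\end{proof}

\section{Covers}\label{sec:covers}

We shall now see that an upper semicontinuous norm can be replaced by a continuous one, at the cost of enlarging the isotropy groups.

\paragraph{Groupoids of metric spaces.}

Let $\Met_0$ be the space of pseudometrics on $\NN$. Let $\Met_1$ be the space of triples $(D,\theta,D')$ that form a pseudometric on $\NN\sqcup\NN$ in which both copies of $\NN$ are dense. Here $\theta$ gives the cross distances, and both spaces have the topology of pointwise convergence. Such triples correspond to isometries between the completions, so we obtain a groupoid $\Met$. Its unit at $D$ is $(D,D,D)$, its inversion is transposition, and its multiplication is
\[(\theta\theta')(i,k)=\inf_j\bigl(\theta(i,j)+\theta'(j,k)\bigr)=\sup_j|\theta(i,j)-\theta'(j,k)|\;.\]
The two formulas show that the multiplication is continuous, and so $\Met$ is a Polish groupoid. It has the continuous norm $\sum_{i\ge0}2^{-i-1}\theta(i,i)$, since $|\theta(i,j)-D(i,j)|\le\theta(j,j)$.

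Let $\Metu$ be the same groupoid with the coarser topology generated by the conditions ``this distance is less than $t$''. The triangle inequalities and the density conditions are $\mathbf\Pi^0_2$ for this topology, and the first formula shows that the multiplication is still continuous. So $\Metu$ is quasi-Polish.

\begin{lemma}
The groupoids $\Met$ and $\Metu$ are open.
\end{lemma}

\begin{proof}
Given an arrow $(D,\theta,D')$, $n$ and $\varepsilon$, choose a surjection $f:\NN\to\NN$ with $\theta(f(j),j)<\varepsilon$ for $j\le n$. Then $D_1\mapsto(D_1,D_1(-,f-),D_1(f-,f-))$ is a continuous section of $d$. Its value at $D$ is within $2\varepsilon$ of the given arrow in all the entries with indices at most $n$. \qed
\end{proof}

\paragraph{Saturated spaces over the fibres.}

For the rest of this section $G$ is any open quasi-Polish groupoid with $G_0$ zero-dimensional and Polish.

\begin{lemma}
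$G$ has a norm $\rho$.
\end{lemma}

\begin{proof}
Let $V$ be an open set containing the units. There are a partition of $G_0$ into clopen sets $C_i$ and self-adjoint opens $b_i\supset u(C_i)$ with $b_i^3\subset V$. The union $W$ of the sets $b_i\cap d^{-1}(C_i)\cap r^{-1}(C_i)$ contains the units and satisfies $W^*=W$ and $W^3\subset V$. So we can choose a sequence as in \ref{chain} that is eventually inside each of the countably many sets $a\cup d^{-1}(G_0\setminus C)$, where $a$ and the clopen set $C$ range over countable bases and $u(C)\subset a$. The resulting pseudonorm is a norm. \qed
\end{proof}

Let $L_x$ be the fibre $d^{-1}(x)$ with the pseudometric $\rho(g^{-1}h)$. Multiplication by $g$ is an isometry $L_{r(g)}\to L_{d(g)}$. We call a labelled space $A$ over $L_x$ \emph{saturated} if the following holds. Whenever a finite subspace $F\subset A$ is extended by one point $*$ to a labelled space, and $\varepsilon>0$, there is $i\in A$ with
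\[\dist(\ell i,\ell{*})<\varepsilon\qquad\text{and}\qquad|\dist(i,a)-\dist(*,a)|<\varepsilon\quad(a\in F)\;.\]

\begin{lemma}\label{saturated}
There are a continuous map $x\mapsto D_x$ from $G_0$ to $\Met_0$ and continuous sections $\ell_i$ of $d$, with $\ell_0=u$, such that each $(\NN,D_x)$, labelled by $i\mapsto\ell_i(x)$, is a saturated labelled space over $L_x$.
\end{lemma}

\begin{proof}
We define $\ell_i$ and the distances from $i$ to earlier indices by recursion. Let $F$ be a nonempty finite set of indices that have already been treated, let $(t_a)_{a\in F}$ be positive rationals, and let $b$ belong to a countable basis of $G_1$. Consider the set $O$ of those $k\in b$ that satisfy, with $x=d(k)$,
\[\rho(k^{-1}\ell_a(x))<t_a\qquad\text{and}\qquad D_x(a,a')<t_a+t_{a'}\qquad(a,a'\in F)\;.\]
It is open because $\rho$ is upper semicontinuous. Write $d(O)$ as a countable union of clopen sets $C$, and reserve a later index $i$ for each of them. Over $C$, let $\ell_i$ be a section with values in $O$, and define the distances from $i$ by (\ref{katetov}). Outside $C$, let $i$ be a duplicate of $0$. All these functions are continuous and the labelling remains $1$-Lipschitz. Only countably many tasks arise at each step, so all of them can be scheduled.

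To verify saturation at $x$, we may assume that $F$ is nonempty. Choose $t_a$ slightly larger than $\dist(*,a)$, and choose $b\ni\ell{*}$ such that $b\cap L_x$ lies in the $\varepsilon$-ball around $\ell{*}$. Then $x\in d(O)$, and one of the reserved indices has the required properties. \qed
\end{proof}

\begin{theorem}\label{cover}
There is a cover $q:\widetilde G\to G$, where $\widetilde G$ is a quasi-Polish groupoid with a continuous norm.
\end{theorem}

\begin{proof}
For an arrow $g$, consider two labelled spaces over $L_{d(g)}$. The first is $(\NN,D_{d(g)})$ with labels $\ell_i(d(g))$. The second is $(\NN,D_{r(g)})$ with labels $g\,\ell_j(r(g))$. Both are saturated. Their amalgams are the cross distances $\theta$ that satisfy the triangle inequalities and
\begin{equation}\label{labels}
\rho\bigl(\ell_i(d(g))^{-1}\,g\,\ell_j(r(g))\bigr)\le\theta(i,j)\;.
\end{equation}
They form a compact set $A_g\subset[0,1]^{\NN\times\NN}$, which contains the constant function $1$. Let $\widetilde G_1$ consist of the pairs $(g,\theta)$ with $\theta\in A_g$ and $(D_{d(g)},\theta,D_{r(g)})\in\Met_1$. Condition (\ref{labels}) is $\mathbf\Pi^0_2$ and is preserved by products and inverses. So $\widetilde G$ is a quasi-Polish groupoid with unit space $G_0$, and we let $q(g,\theta)=g$.

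The norm of $\Met$ pulls back to a continuous pseudonorm on $\widetilde G$. It satisfies (\ref{seq}), because (\ref{labels}) gives $\rho(g)\le\theta(0,0)$.

Next we show that $q^{-1}(g)$ is dense in $A_g$. Take $\theta\in A_g$, indices $j\le n$, and $\varepsilon>0$. In the amalgam $\theta$, the point $j$ of the second space extends the subspace $\{0,\ldots,n\}$ of the first. Choose $i$ in the first space that approximates this extension within $\varepsilon$. Apply \ref{perturb} to the families $(0,\ldots,n,i)$ and $(0,\ldots,n)$. As primed families take the same points in the amalgam $\theta$, with $j$ in the place of $i$. We obtain $\theta'\in A_g$ that is within $\varepsilon$ of $\theta$ on $\{0,\ldots,n\}^2$ and has $\theta'(i,j)\le\varepsilon$. Hence, for each $j$ and $\eta>0$, the condition $\inf_i\theta(i,j)<\eta$ defines a dense open subset of $A_g$. The same is true with the two spaces exchanged, and the Baire category theorem proves the assertion. In particular $q$ is surjective.

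Finally, let $(g,\theta)\in\widetilde G_1$, and fix $n$ and $\varepsilon$. For $g'$ close to $g$ and indices at most $n$, the distances $D_{d(g')}$ and $D_{r(g')}$ are within $\varepsilon$ of $D_{d(g)}$ and $D_{r(g)}$. By upper semicontinuity, the left-hand side of (\ref{labels}) at $g'$ is less than $\theta(i,j)+\varepsilon$. So \ref{perturb} gives an element of $A_{g'}$ within $\varepsilon$ of $\theta$ on those indices, and by density there is an element of $q^{-1}(g')$ within $2\varepsilon$. Thus $q$ is open. \qed
\end{proof}

\section{Representation theorems}\label{sec:main}

We first state the conclusions for quasi-Polish groupoids, and then remove the countability assumption.

\paragraph{Countably presented groupoids.}

\begin{definition}
Let $X$ be a Polish $H$-space. A \emph{kernel} on $X$ is a family $N$ of closed subgroups $N_x\subset H$ such that $N_x$ fixes $x$, $N_{xh}=h^{-1}N_xh$, and the set $\{x\mid N_x\cap O\neq\emptyset\}$ is open for each open $O\subset H$.
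\end{definition}

The relation $(x,h)\sim(x,nh)$, for $n\in N_x$, is a congruence on $X\rtimes H$. The last condition makes the quotient map open, and the classes are closed. So $(X\rtimes H)/N$ is an open quasi-Polish groupoid, covered by $X\rtimes H$. Conversely:

\begin{theorem}\label{polishcover}
Every open quasi-Polish groupoid is Morita equivalent to $(X\rtimes H)/N$ for some Polish $H$-space $X$ and some kernel $N$ on it.
\end{theorem}

\begin{proof}
Assume that $G_0$ is zero-dimensional and Polish. Take $q:\widetilde G\to G$ as in \ref{cover}, and apply \ref{functor} to $\widetilde G$ to obtain $\varphi$, $Z$ and $X$. For the class of $(x,k)\in Z$ put
\[N_{[x,k]}=k^{-1}\varphi\bigl(q^{-1}(1_x)\bigr)k\;.\]
This is well defined and equivariant because the kernel of $q$ is invariant under conjugation, and it fixes $[x,k]$. It is a Polish subgroup of $H$, hence closed. It is lower semicontinuous because $q$ is open. So $N$ is a kernel.

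Under the isomorphism $\widetilde G[Z]\cong(X\rtimes H)[Z]$, the covers onto $G[Z]$ and onto $((X\rtimes H)/N)[Z]$ identify the same pairs of arrows. Both are quotient maps, so their codomains are isomorphic. \qed
\end{proof}

In particular the orbit space $G_0/G$ is homeomorphic to $X/H$, and the isotropy groups of $G$ are the quotients of the stabilizers by the groups $N_x$.

\begin{theorem}\label{polishcriterion}
For an open quasi-Polish groupoid $G$ the following are equivalent:
\begin{enumerate}
\item $G$ is Morita equivalent to $X\rtimes H$ for a Polish $H$-space $X$;
\item $G$ is Morita equivalent to an action groupoid of some Polish group;
\item some pullback of $G$ has a continuous norm.
\end{enumerate}
If $G_0$ is Polish, they hold if and only if $G$ itself has a continuous norm.
\end{theorem}

\begin{proof}
A Polish group has a continuous norm by the Birkhoff--Kakutani theorem, and this pulls back to a norm on any action groupoid. So 2 implies 3. By \ref{functor}, 3 implies 1, which trivially implies 2. The last assertion is \ref{descend}. \qed
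\end{proof}

\paragraph{Arbitrary localic groupoids.}

The groupoids $\Met$ and $\Metu$ are universal in the following sense.

\begin{lemma}\label{universal}
If an open localic groupoid $G$ has a norm $\rho$, there is a strictly faithful functor $G[Y]\to\Metu$ for some open surjection $p:Y\to G_0$. If $\rho$ is continuous, we may replace $\Metu$ by $\Met$.
\end{lemma}

\begin{proof}
Let $P\to G_0$ be the locale of sequences $(\ell_i)$ in a common fibre of $d$, with $\ell_0$ a unit. It is a limit of open surjections. Let $Y$ be its generic part. A basic open of $P$ constrains only finitely many terms, so on $Y$ we have
\begin{equation}\label{dense}
d_!(b)\le\V_i\,[\,\ell_i\in b\,]\qquad\text{for all }b\in\opens(G)\;.
\end{equation}
To an object $y$ and an arrow $(y,g,y')$ assign, respectively,
\[D_y(i,j)=\rho\bigl(\ell_i(y)^{-1}\ell_j(y)\bigr)\;,\qquad\theta(i,j)=\rho\bigl(\ell_i(y)^{-1}g\,\ell_j(y')\bigr)\;.\]
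For each $t$, the locale $G_1$ is covered by opens $b$ with $b^*b\le a_t$. By (\ref{dense}), every arrow $k$ with $d(k)=p(y)$ therefore satisfies $\rho(\ell_i(y)^{-1}k)<t$ for some $i$. This gives the density conditions and the formula for products. So we have a functor into $\Metu$, and into $\Met$ if $\rho$ is continuous.

Let $a\in\opens(G)$. Since the multiplication is continuous and $\rho$ is a norm, $a$ is covered by opens $b$ for which there are $U$ and $t$ with
\[r_!(b)\le U\;,\qquad b\,\bigl(d^*(U)\wedge r^*(U)\wedge a_t\bigr)\le a\;,\qquad b^*b\le a_t\;.\]
For such data consider, on $G[Y]_1$, the conditions
\[\ell_i(y)\in b\;,\qquad\theta(i,0)<t\;,\qquad p(y')\in U\;.\]
They imply $g\in a$, as we see by writing $g=\ell_i(y)\cdot\ell_i(y)^{-1}g$. Conversely, if $g\in b$ they hold for some $i$, by (\ref{dense}). So the open $[\,g\in a\,]$ comes from $Y\times Y\times\Metu_1$, and the functor is strictly faithful. \qed
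\end{proof}

We can now prove the two main results.

\begin{theorem}\label{main}
For every open localic groupoid $G$ there are an $H$-locale $X$, an open groupoid $G'$ that is Morita equivalent to $G$, and a cover $X\rtimes H\to G'$.
\end{theorem}

\begin{proof}
Choose an open surjection $B\to\Metu_0$ with $B$ zero-dimensional and Polish. By \ref{cover} and \ref{functor} there are a cover $A\to\Metu[B]$ and a strictly faithful functor $A\to H$.

By \ref{normexists} and \ref{universal}, some pullback of $G$ has a strictly faithful functor into $\Metu$. Pulling back further along $B\to\Metu_0$, we may assume that $G$ itself has a strictly faithful functor into $\Metu[B]$. Define a groupoid $\widetilde G$ with unit locale $G_0$ by
\[\widetilde G_1=G_1\times_{\Metu[B]_1}A_1\;.\]
By stability under pullback, $\widetilde G\to G$ is a cover and $\widetilde G\to A$ is strictly faithful. Composing the latter with $A\to H$ and using \ref{quotient}, we obtain an $H$-locale $X$, open surjections $G_0\leftarrow Z\to X$, and a cover
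\[(X\rtimes H)[Z]\cong\widetilde G[Z]\longrightarrow G[Z]\;.\]

It remains to descend this cover to $X$. The equivalence relation $Z\times_XZ$ is a subgroupoid of $(X\rtimes H)[Z]$, so it maps to $G[Z]$. Multiplication by its arrows on both sides is a descent datum on $G[Z]_1$ for the open surjection $Z\times Z\to X\times X$. It is compatible with the groupoid operations and with the cover. Hence $G[Z]\cong G'[Z]$ for a groupoid $G'$ with unit locale $X$, and the cover is the pullback of a functor $X\rtimes H\to G'$. This functor is an open surjection on arrows because its pullback is. Since $X\rtimes H$ is open, so is $G'$. \qed
\end{proof}

Together with \ref{subquantale} this gives:

\begin{corollary}
Every open groupoid is Morita equivalent to one whose quantale is a subframe and an involutive subquantale of a crossed product $\opens(X)\otimes\opens(H)$.
\end{corollary}

\begin{theorem}\label{criterion}
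For an open localic groupoid $G$ the following are equivalent:
\begin{enumerate}
\item $G$ is Morita equivalent to an action groupoid of $H$;
\item $G$ is Morita equivalent to an action groupoid of some localic group;
\item some pullback of $G$ has a continuous norm.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly 1 implies 2, and 2 implies 3 by \ref{merge}. Assume 3. Choose an open surjection $B\to\Met_0$ with $B$ zero-dimensional and Polish. By \ref{universal}, some pullback of $G$ has a strictly faithful functor into $\Met[B]$. The latter groupoid has a continuous norm, and so by \ref{functor} it has a strictly faithful functor into $H$. Now apply \ref{quotient} to the composite. \qed
\end{proof}

\section{Examples}\label{sec:examples}

We conclude by applying the criterion in both directions.

\paragraph{Locally compact groupoids.}

\begin{theorem}\label{lc}
Every open locally compact Hausdorff groupoid is Morita equivalent to an action of $H$ on a locale, and to an action on a Polish space if it is second countable.
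\end{theorem}

\begin{proof}
Such a groupoid is a localic groupoid, by local compactness. For a continuous $f:G_1\to[0,1]$ with compact support put
\[\rho_f(g)=\sup\bigl\{\,|f(k)-f(g^{-1}k)|\ \bigm|\ d(k)=d(g)\,\bigr\}\;.\]
This is symmetric, subadditive, and zero on units. It is lower semicontinuous because $d$ is open. For upper semicontinuity, let $g_\alpha\to g$ with $\rho_f(g_\alpha)\ge c>0$. The supremum is attained at some $k_\alpha$, and either $k_\alpha$ or $g_\alpha^{-1}k_\alpha$ lies in the support of $f$. Along a subnet both converge, and so $\rho_f(g)\ge c$.

If $f(1_{r(g)})>1/2$ and $\rho_f(g)<1/2$, taking $k=g$ shows that $f(g)>0$. So the $\rho_f$ form a sufficient set, and we can apply \ref{merge} and \ref{criterion}. In the second countable case a sequence $(f_n)$ suffices. Then $\sup_n2^{-n}\rho_{f_n}$ is a continuous norm, and we apply \ref{polishcriterion}. \qed
\end{proof}

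Conversely, if $G_0$ is Polish and $\rho$ is a continuous norm, the units form the closed set $\{g\mid d(g)=r(g),\ \rho(g)=0\}$, and so $G_1$ is Hausdorff. Non-Hausdorff holonomy groupoids therefore need a nontrivial kernel in \ref{polishcover}.

\paragraph{A Polish groupoid that is not an action.}

Let $T$ be the tree of finite sequences of natural numbers. Let $T_0$ and $T_1$ be the sets of sequences of even and of odd length, and let $S_i$ be the Polish group of permutations of $T_i$. The automorphism group $K$ of $T$ is a closed subgroup of both $S_0$ and $S_1$, because the image of a node is determined by the image of any of its children.

Let $B=\{0\}\cup\{1/n\mid n\ge1\}$, and let $B_i$ consist of $0$ and the points $1/n$ with $n\equiv i$ modulo $2$. The sets
\[\{(b,g)\in B_i\times S_i\mid g\in K\text{ if }b=0\}\qquad(i=0,1)\]
are Polish spaces. Gluing them along their common closed subspace $\{0\}\times K$, we obtain a Polish groupoid $G$ with $G_0=B$ and $d=r$. It is open, since each $k\in K$ defines a continuous section $b\mapsto(b,k)$. A basic neighbourhood of the unit at $0$ consists of the pairs $(b,g)$ such that $b$ is small and $g$ fixes those nodes of a finite set $F\subset T$ on which it is defined.

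\begin{theorem}\label{counter}
No pullback of $G$ along an open surjection of locales has a continuous norm. Hence $G$ is not Morita equivalent to an action groupoid of any localic group.
\end{theorem}

\begin{proof}
For $j,m\ge1$ define $k_{j,m}\in K$ as follows. It fixes the sequences of length less than $j$. To the $j$th term of any other sequence it applies the involution of $\NN$ that exchanges $t$ and $t+m$ for each $t<m$.

Let $F\subset T$ be finite, and let $m$ exceed all the terms of its members. Then $k_{j,m}$ fixes the nodes of $F$ of length less than $j$, and moves the others out of $F$. Suppose that $i$ and $j$ have opposite parities, so that $T_i$ has no nodes of length $j$. Then $k_{j,m}$ and $k_{j+1,m}$ fix the same nodes of $F\cap T_i$ and move the rest out of $F$. Therefore
\begin{equation}\label{doublecoset}
k_{j+1,m}=v\,k_{j,m}\,v'\quad\text{in }S_i\;,\qquad\text{with }v,v'\text{ fixing }F\cap T_i\text{ pointwise}.
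\end{equation}

Suppose now that $p:Y\to B$ is an open surjection and that $\rho$ is a continuous norm on $G[Y]$. Write $\rho_y(g)=\rho(y,g,y)$. Call an open $O$ of $Y$ \emph{central} if $0\in p_!(O)$. Every open cover of a central open has a central member, and a central open has a nonzero fibre over $1/n$ for all large $n$. We shall shrink a central open $O$ several times.

No $k_{1,m}$ fixes the node $(0)$ or the node $(0,0)$. Since $\rho$ is a norm, there are $\varepsilon>0$ and a central $O$ on which $\rho_y(k_{1,m})\ge\varepsilon$ for all $m$.

By upper semicontinuity at the units, for each $\eta>0$ we can shrink $O$ and find a finite set $F$ such that, on $O$, we have $\rho_y(g)<\eta$ whenever $g$ fixes $F$. Doing this first for $\varepsilon/2$, we find $j$ such that $\rho_y(k_{j,m})<\varepsilon/2$ on $O$ for all $m$. Then do it for $\eta=\varepsilon/(6j)$, and choose $m$ large enough for the resulting set $F$.

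By continuity we can shrink $O$ once more so that, for $1\le l\le j$, the function $y\mapsto\rho_y(k_{l,m})$ stays within $\eta/2$ of a constant $c_l$. For $l<j$, look at the fibre of $O$ over a point $1/n$ with $n$ of parity opposite to $l$. There (\ref{doublecoset}) gives $|\rho_y(k_{l,m})-\rho_y(k_{l+1,m})|\le2\eta$, and so $|c_l-c_{l+1}|\le3\eta$. It follows that on $O$
\[\rho_y(k_{1,m})<\frac\varepsilon2+3j\eta=\varepsilon\;,\]
which is a contradiction. The last assertion follows from \ref{criterion}. \qed
\end{proof}

\begin{corollary}
There is an open bundle of Polish groups over a convergent sequence that has no continuous norm. In particular, the Birkhoff--Kakutani theorem does not extend to open Polish groupoids.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{BY2} I.~Ben Yaacov, Fra\"{\i}ss\'e limits of metric structures, \emph{J. Symb. Log.} 80 (2015).

\bibitem{BY} I.~Ben Yaacov, Reconstruction of non-$\aleph_0$-categorical theories, arXiv:2102.01973.

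\bibitem{dB} M.~de Brecht, Quasi-Polish spaces, \emph{Ann. Pure Appl. Logic} 164 (2013).

\bibitem{Chen} R.~Chen, Representing Polish groupoids via metric structures, preprint, 2019.

\bibitem{Chen2} R.~Chen, Componentwise Polish groupoids and equivalence relations, preprint, 2025.

\bibitem{Doucha} M.~Doucha, Universal and ultrahomogeneous Polish metric structures, preprint, 2013.

\bibitem{Freyd} P.~Freyd, All topoi are localic or why permutation models prevail, \emph{J. Pure Appl. Algebra} 46 (1987).

\bibitem{Heckmann} R.~Heckmann, Spatiality of countably presentable locales (proved with the Baire category theorem), \emph{Math. Structures Comput. Sci.} 25 (2015).

\bibitem{Johnstone} P.~T.~Johnstone, A constructive ``closed subgroup theorem'' for localic groups and groupoids, \emph{Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg.} 30 (1989).

\bibitem{JT} A.~Joyal and M.~Tierney, \emph{An extension of the Galois theory of Grothendieck}, Mem. Amer. Math. Soc. 309, 1984.

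\bibitem{Kat} M.~Kat\v{e}tov, On universal metric spaces, in \emph{General topology and its relations to modern analysis and algebra VI}, Heldermann, 1988.

\bibitem{KS} M.~Khoshkam and G.~Skandalis, Regular representation of groupoid C*-algebras and applications to inverse semigroups, \emph{J. Reine Angew. Math.} 546 (2002).

\bibitem{Kock} A.~Kock, A Godement theorem for locales, \emph{Math. Proc. Cambridge Philos. Soc.} 105 (1989).

\bibitem{Lupini} M.~Lupini, Polish groupoids and functorial complexity, \emph{Trans. Amer. Math. Soc.} 369 (2017).

\bibitem{McA} D.~B.~McAlister, Groups, semilattices and inverse semigroups I, II, \emph{Trans. Amer. Math. Soc.} 192 and 196 (1974).

\bibitem{Melleray} J.~Melleray, Some geometric and dynamical properties of the Urysohn space, \emph{Topology Appl.} 155 (2008).

\bibitem{Michael} E.~Michael, Selected selection theorems, \emph{Amer. Math. Monthly} 63 (1956).

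\bibitem{Moerdijk} I.~Moerdijk, Continuous fibrations and inverse limits of toposes, \emph{Compositio Math.} 58 (1986).

\bibitem{PR} M.~C.~Protin and P.~Resende, Quantales of open groupoids, \emph{J. Noncommut. Geom.} 6 (2012); arXiv:0811.4539.

\bibitem{QR} J.~P.~Quijano and P.~Resende, Actions of \'etale-covered groupoids, arXiv:2002.02294.

\bibitem{Ramsay} A.~Ramsay, The Mackey--Glimm dichotomy for foliations and other Polish groupoids, \emph{J. Funct. Anal.} 94 (1990).

\bibitem{aim} P.~Resende, \'Etale groupoids and their quantales, \emph{Adv. Math.} 208 (2007).

\bibitem{SW} A.~Schmeding and C.~Wockel, (Re)constructing Lie groupoids from their bisections and applications to prequantisation, \emph{Differential Geom. Appl.} 49 (2016).

\bibitem{Totaro} B.~Totaro, The resolution property for schemes and stacks, \emph{J. Reine Angew. Math.} 577 (2004).

\bibitem{Usp} V.~V.~Uspenskij, On the group of isometries of the Urysohn universal metric space, \emph{Comment. Math. Univ. Carolin.} 31 (1990).

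\end{thebibliography}

\end{document}
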